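\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem*{restated}{Theorem}

\newcommand{\size}[1]{\left|#1\right|}
\newcommand{\gr}[1]{\mathit{Gr}(#1)}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\SK}{\mathcal S}
\newcommand{\mb}{\overline m}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newenvironment{claimproof}{}{\hspace*{\fill}$\triangle$\par\medskip}

\title{\textbf{Hamilton cycles avoiding prescribed vertices\\
in claw-free graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
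  A graph is $s$-hamiltonian if it stays hamiltonian after the removal
  of any $s$ or fewer vertices. It has been conjectured that for
  $s\geq2$, a claw-free graph is $s$-hamiltonian precisely when it is
  $(s+2)$-connected. This is known for line graphs when $s\geq5$. We
  prove the conjecture for all claw-free graphs and all $s\geq4$, and
  also for $s=3$ if the minimum degree is at least 6. Each of the
  cases that remain contains an open case of Thomassen's conjecture on
  hamiltonian line graphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How many vertices can a graph lose and still have a Hamilton cycle?
Call a graph $G$ with at least $s+3$ vertices \emph{$s$-hamiltonian}
if $G-X$ is hamiltonian for every set $X$ of at most $s$ vertices.
Since hamiltonian graphs are 2-connected, such a graph is
$(s+2)$-connected. In general, this necessary condition is far from
sufficient. Broersma and Veldman~\cite{BV} asked in 1987 for which $s$
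it is sufficient in the line graphs of graphs whose every edge lies in
a given number of triangles; see~\cite{CLLS} for a partial answer.

Later work suggested that the triangles are unnecessary, and that the
right setting is the class of \emph{claw-free} graphs, which have no
induced $K_{1,3}$. This class contains all line graphs. The following
conjecture is due to Lai and his coauthors (see~\cite{LS,LZZZ}):

\begin{conjecture}\label{conj:main}
  Let $s\geq2$. A claw-free graph is $s$-hamiltonian if and only if it
  is $(s+2)$-connected.
\end{conjecture}

The conjecture has been verified for the line graphs of claw-free
graphs~\cite{LZZZ}, and hourglass-free line graphs are treated
in~\cite{YLWL}. The strongest result for line graphs in general is
that of Lai and Shao~\cite{LS}:

\begin{theorem}\label{t:lai-shao}
  For $s\geq5$, every $(s+2)$-connected line graph is $s$-hamiltonian.
\end{theorem}

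We are not aware of any value of $s$ for which
Conjecture~\ref{conj:main} has been proved for all claw-free graphs.
The usual passage from line graphs to claw-free graphs uses the
closure of Ryj\'a\v{c}ek~\cite{Ryj}. It does not apply directly here,
because the closure of $G$ does not tell us whether $G-X$ is
hamiltonian.

For small $s$, the conjecture runs into a famous problem. The case
$s=2$ would imply that 4-connected claw-free graphs are hamiltonian,
as conjectured by Matthews and Sumner~\cite{MS} and, for line graphs,
by Thomassen~\cite{Tho}. Even for 5-connected graphs, hamiltonicity is
open. The closest result is due to Kaiser and Vr\'ana~\cite{KV}:

\begin{theorem}\label{t:kv}
  A 5-connected claw-free graph is hamiltonian provided that its
  minimum degree is at least 6.
\end{theorem}

We prove Conjecture~\ref{conj:main} for all the graphs to which
Theorem~\ref{t:kv} applies:

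\begin{theorem}\label{t:main}
  Let $s\geq3$, and let $G$ be an $(s+2)$-connected claw-free graph of
  minimum degree at least 6. Then $G$ is $s$-hamiltonian.
\end{theorem}

For $s\geq4$, the degree condition follows from the connectivity, so
Conjecture~\ref{conj:main} is true for every $s\geq4$. The case $s=4$
is new even for line graphs, and it implies all the larger cases. As a
consequence, given a claw-free graph and an integer $s\geq4$, one can
decide in polynomial time whether the graph is $s$-hamiltonian. We do
not prove the case $s=2$, nor the case $s=3$ for graphs of minimum
degree 5.

Our method is based on the key idea of~\cite{KV}. Vertices of degree 3
are viewed as hyperedges, a skeletal partition of the resulting
hypergraph is used for counting, and parities are corrected by
switching the representation of a hyperedge. We combine this with the
theorem of Catlin, Han and Lai~\cite{CHL} on graphs that nearly have
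two disjoint spanning trees, a tool also used in~\cite{LS}. Two
further steps are needed. First, we show that each deleted vertex of a
claw-free graph can be accounted for by two units of weight in the
hypergraph. Second, for $s=4$ the count no longer excludes a
nontrivial skeletal partition, and we have to lift a closed trail into
one of its classes. Both sides of the corresponding cut compete for
the same hyperedges. We resolve this by observing that an eulerian
graph needs at most half of them in order to be connected.

Section~\ref{sec:prelim} collects the preliminaries.
Section~\ref{sec:quasi} recalls quasigraphs and states our result on
weighted hypergraphs (Theorem~\ref{t:hyper}).
Sections~\ref{sec:switch}--\ref{sec:cut} provide the tools for its
proof, which follows in Section~\ref{sec:proof-hyper}. We derive
Theorem~\ref{t:main} in Section~\ref{sec:claw-free} and discuss the
remaining questions in Section~\ref{sec:conclusion}. The symbol
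$\square$ closes a proof, and $\triangle$ closes the proof of a claim
inside a longer argument.


\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and loopless. Claw-free graphs are simple, while
other graphs may have parallel edges. A graph is \emph{eulerian} if
all its degrees are even. We use the standard fact that if $O$ is an
even set of vertices of a connected graph, then some subgraph has $O$
as its set of vertices of odd degree.

A \emph{3-hypergraph} $H$ has a vertex set $V$ and a multiset of
hyperedges, each of size 2 or 3. For $Y\sub V$, we let $d_H(Y)$ be the
number of hyperedges meeting both $Y$ and $V-Y$. The same notation is
used for graphs and for single vertices. The hypergraph is
\emph{2-edge-connected} if $d_H(Y)\geq2$ for every nonempty proper
subset $Y$ of $V$.

The set $Y$ \emph{holds} a hyperedge $e$ if $\size{e\cap Y}\geq2$, and
$Y$ is \emph{essential} if each of $Y$ and $V-Y$ holds some hyperedge.
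A \emph{flap} of $Y$ is a 3-hyperedge with exactly two vertices in
$Y$.

Let $\PP$ be a partition of $V$. A set \emph{crosses} $\PP$ if it
meets at least two classes. The hypergraph $H/\PP$ has vertex set
$\PP$. Each hyperedge $e$ of $H$ that crosses $\PP$ gives a hyperedge
of $H/\PP$, formed by the classes that $e$ meets, and we use the same
name for both. If all classes other than $Y$ are singletons, we write
$H/Y$.

The graph $\gr H$ arises from $H$ by replacing each 3-hyperedge $e$
with a new vertex $v_e$ joined to the three vertices of $e$. If $H$ is
2-edge-connected, then so are $H/\PP$ and $\gr H$. To see the latter,
note that a cut of size at most 1 in $\gr H$ has vertices of $V$ on
both sides, and each hyperedge with vertices on both sides contributes
an edge to it.

A graph $Q$ is \emph{collapsible} if every even subset of $V(Q)$ is
the set of vertices of odd degree in some connected spanning subgraph
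of $Q$. Let $F(Q)$ be the least number of edges whose addition to $Q$
yields a graph with two edge-disjoint spanning trees. Part (i) of the
next theorem is due to Catlin~\cite{Cat}, and part (ii) to Catlin, Han
and Lai~\cite{CHL}.

\begin{theorem}\label{t:catlin}
  Let $Q$ be a 2-edge-connected graph.
  \begin{enumerate}[\quad(i)]
  \item If $F(Q)\leq1$, then $Q$ is collapsible.
  \item If $F(Q)\leq2$, then either $Q$ is collapsible, or $V(Q)$ has
    a partition into sets inducing collapsible subgraphs whose
    contraction results in $K_{2,t}$ for some $t\geq2$.
  \end{enumerate}
\end{theorem}

The definition shows that if the contraction of disjoint collapsible
subgraphs of $Q$ leaves a graph with a connected spanning eulerian
subgraph, then $Q$ has such a subgraph too.


\section{Quasigraphs}
\label{sec:quasi}

The notions in this section come from~\cite{KV}, except for the word
`tour'. Let $H$ be a 3-hypergraph on $V$. A \emph{quasigraph} $\pi$ in
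$H$ selects in each hyperedge $e$ a subset $\pi(e)$ of size 0 or 2. If
$\pi(e)\neq\emptyset$, then $e$ is \emph{used}. The selected pairs are
the edges of a graph $\pi^*$ on $V$, and the unused hyperedges form a
hypergraph $\overline\pi$ on $V$, the \emph{complement} of $\pi$. We
say that $\pi$ is \emph{acyclic} if $\pi^*$ is a forest, a
\emph{quasitree} if $\pi^*$ is a tree, and a \emph{tour} if $\pi^*$ is
connected and eulerian.

A subgraph of $\gr H$ in which every vertex $v_e$ has degree 0 or 2
determines a quasigraph, obtained by suppressing the vertices $v_e$ of
degree 2. In particular, a connected spanning eulerian subgraph of
$\gr H$ determines a tour.

Let $Y\sub V$. A \emph{witness} for a partition of $Y$ is a hyperedge
$e$ that meets at least two of its classes, while $\pi(e)$ is
contained in a single class. Here $\pi(e)$ is allowed to be empty. The
quasigraph $\pi$ is \emph{anticonnected on $Y$} if every partition of
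$Y$ into at least two classes has a witness. This term is taken
from~\cite{KV9}. By \cite[Lemma~6]{KV}, it is equivalent to the
tightness of the complement of the quasigraph induced on $Y$.

\begin{observation}\label{obs:union}
  Let $\PP$ be a partition of $Y$ such that $\pi$ is anticonnected on
  each class. Join two classes whenever some witness for $\PP$ meets
  both. If the resulting graph on $\PP$ is connected, then $\pi$ is
  anticonnected on $Y$.
\end{observation}
\begin{proof}
  Consider a partition of $Y$ into at least two classes. If it splits
  a class of $\PP$, then a witness exists by the anticonnectedness on
  that class. Otherwise it is coarser than $\PP$ or equal to it, so
  some witness for $\PP$ crosses it and is a witness for it as well.
\end{proof}

For a partition $\PP$ of $V$, the quasigraph $\pi/\PP$ in $H/\PP$ uses
the hyperedges $e$ such that $\pi(e)$ crosses $\PP$, and selects the
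two classes met by $\pi(e)$. Thus, its complement consists exactly of
the witnesses for $\PP$. A partition $\SK$ of $V$ is
\emph{$\pi$-skeletal} if
\begin{itemize}
\item for each $Y\in\SK$, the graph $\pi^*$ induces a tree on $Y$ and
  $\pi$ is anticonnected on $Y$, and
\item the graph $\gr{\overline{\pi/\SK}}$ is a forest.
\end{itemize}

The following is the Skeletal Lemma of Kaiser and Vr\'ana
\cite[Lemma~17]{KV}, applied to a maximal acyclic quasigraph as in
\cite[Section~8]{KV}.

\begin{theorem}\label{t:skeletal}
  In every 3-hypergraph, there is an acyclic quasigraph $\pi$ that
  admits a $\pi$-skeletal partition.
\end{theorem}

We will use it for hypergraphs with weights. Given a function $\omega$
from $V$ to the nonnegative integers and a set $Y\sub V$, put
\begin{equation*}
  \omega(Y)=\sum_{v\in Y}\omega(v)
  \qquad\text{and}\qquad
  f(Y)=d_H(Y)+\omega(Y).
\end{equation*}
One may think of $\omega(v)$ as the number of edges that $v$ has lost.
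The pair $(H,\omega)$ is \emph{$k$-admissible} if
\begin{enumerate}[\quad({A}1)]
\item $H$ is 2-edge-connected and $\omega(V)\leq2k-4$,
\item $f(v)\geq4$ for every vertex $v$, and $f(v)\geq5$ if $v$ lies in
  a 3-hyperedge,
\item $f(Y)\geq k$ for every essential set $Y$.
\end{enumerate}

\begin{theorem}\label{t:hyper}
  Let $k\in\{5,6\}$ and let $(H,\omega)$ be $k$-admissible. Then
  either $H$ has a tour, or $H-z$ has a tour for some vertex $z$ with
  $f(z)=4$.
\end{theorem}

Here $H-z$ is obtained by deleting $z$ and the hyperedges containing
it, all of which have size 2. The second outcome is needed. For
example, $K_{2,3}$ is 6-admissible if the vertices of degree 2 have
weight 2 and the other two have weight 1.

We record a consequence of the definition for later use.

\begin{observation}\label{obs:bounds}
  Let $k\in\{5,6\}$, let $(H,\omega)$ be $k$-admissible, and let $Y$
  be a nonempty set such that $V-Y$ holds a hyperedge. Then
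  $f(Y)\geq4$, with equality only if $Y$ consists of one vertex that
  lies in no 3-hyperedge.
\end{observation}
\begin{proof}
  If $Y$ holds a hyperedge, use (A3). If not, then
  $f(Y)=\sum_{v\in Y}f(v)$ and we use (A2).
\end{proof}


\section{Switching and lifting}
\label{sec:switch}

Given a quasitree $\pi$, call a set of vertices \emph{even} if an even
number of edges of $\pi^*$ leave it. The following lemma is a variant
of \cite[Lemma~19]{KV}, and it is proved by the same switch.

\begin{lemma}\label{l:switch}
  Let $\pi$ be a quasitree in $H$. Suppose that $V$ has a partition
  $\NN$ into even sets on each of which $\pi$ is anticonnected. Then
  $H$ has a tour.
\end{lemma}
\begin{proof}
  If an unused hyperedge meets two classes, we may unite them by
  Observation~\ref{obs:union}. So we may assume that each class is a
  union of components of $\overline\pi$. Among all pairs $(\pi,\NN)$
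  that satisfy the hypothesis and this additional condition, choose
  one with $\size\NN$ maximum.

  Suppose that a class $N$ contains more than one component. Partition
  $N$ into the components. The quasitree is anticonnected on each
  part, and no unused hyperedge meets two parts. A witness for this
  partition is therefore a used hyperedge whose selected pair lies in
  one part and whose third vertex lies in another. By
  Observation~\ref{obs:union}, $\pi$ is anticonnected on the union of
  these two parts. We continue uniting parts in this way until only
  two are left. We obtain $N=N_1\cup N_2$, with $\pi$ anticonnected on
  both sets, and a hyperedge $e=\{x_1,x_2,y\}$ such that
  $\pi(e)=\{x_1,x_2\}\sub N_1$ and $y\in N_2$.

  Since $N$ is even, $N_1$ and $N_2$ are both even or both odd. In the
  odd case, we modify $\pi$. We may assume that $y$ is in the same
  component of $\pi^*-x_1x_2$ as $x_1$, and we change $\pi(e)$ to
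  $\{x_2,y\}$. The result is a quasitree with the same complement, for
  which $N_1$, $N_2$ and the other classes are even. Before the
  change, $e$ was not a witness for any partition of $N_1$, of $N_2$
  or of another class, so anticonnectedness on these sets is
  preserved. In either case, replacing $N$ by $N_1$ and $N_2$
  contradicts the choice of $\NN$.

  Thus, each component $C$ of $\overline\pi$ is even, and so it
  contains an even number of vertices of odd degree in $\pi^*$. Take a
  subgraph of $\gr C$ whose vertices of odd degree are exactly these.
  The quasigraphs determined by these subgraphs use only hyperedges of
  $\overline\pi$, and adding them to $\pi$ gives a tour.
\end{proof}

The next lemma lifts a tour from $H/Y$ to $H$. Its point is that a
flap used by the tour can be used again inside $Y$, as long as the
tour does not need it for connectivity.

\begin{lemma}\label{l:lift}
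  Let $\gamma$ be a tour in $H/Y$ and let $T$ be a spanning tree of
  $\gamma^*$. Let $K$ be the hypergraph on $Y$ formed by the
  hyperedges of $H$ contained in $Y$, and by the sets $e\cap Y$ for
  all flaps $e$ of $Y$ that do not give an edge of $T$. If $K$ has a
  quasitree $\rho$ that is anticonnected on $Y$, then $H$ has a tour.
\end{lemma}
\begin{proof}
  Define a quasigraph $\pi$ in $H$ as follows. On the hyperedges
  corresponding to those of $K$, it agrees with $\rho$. In each
  hyperedge that gives an edge of $T$, it selects a pair which becomes
  that edge when $Y$ is contracted. All other hyperedges are unused.
  Then $\pi$ is a quasitree, and it is anticonnected on $Y$.

  Let $J$ be the spanning subgraph of $\gamma^*$ formed by the edges
  outside $T$. The components of $J$ determine a partition $\NN$ of
  $V$, with $Y$ contained in one class. Let $N\in\NN$. No edge of $J$
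  leaves $N$, and $\gamma^*$ is eulerian, so an even number of edges
  of $T$ leave $N$. Hence $N$ is even.

  If $e$ gives an edge of $J$, then either $\pi(e)$ is empty, or $e$
  is a flap and $\pi(e)\sub Y$. In the latter case, $Y$ is an end of
  this edge of $J$. We may thus apply Observation~\ref{obs:union} to
  the partition of $N$ into singletons and (if $Y\sub N$) the set $Y$.
  It shows that $\pi$ is anticonnected on $N$, and
  Lemma~\ref{l:switch} completes the proof.
\end{proof}


\section{Counting in a skeletal partition}
\label{sec:count}

Let $\pi$ be an acyclic quasigraph in a 3-hypergraph $H$, and let
$\SK$ be a $\pi$-skeletal partition with $n$ classes. For
$i\in\{2,3\}$, let $m_i$ and $\mb_i$ be the numbers of $i$-hyperedges
of $H/\SK$ that are used and unused by $\pi/\SK$, respectively.

Since $\pi^*$ is a forest inducing a tree on each class, $(\pi/\SK)^*$
is a forest. So is $\gr{\overline{\pi/\SK}}$, which has $n+\mb_3$
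vertices and $\mb_2+3\mb_3$ edges. Therefore,
\begin{equation}\label{eq:forests}
  m_2+m_3\leq n-1 \qquad\text{and}\qquad \mb_2+2\mb_3\leq n-1.
\end{equation}
We define the \emph{deficiency} of $\SK$ as the nonnegative integer
\begin{equation*}
  \Delta=2(n-1)-(m_2+m_3)-(\mb_2+2\mb_3).
\end{equation*}

\begin{lemma}\label{l:def}
  The following holds:
  \begin{enumerate}[\quad(i)]
  \item if $\Delta=0$, then $\pi$ is a quasitree that is anticonnected
    on $V$,
  \item $F(\gr{H/\SK})\leq\Delta+\mb_3$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Both inequalities in~\eqref{eq:forests} are tight, so both
  forests are trees. The first shows that $\pi^*$ is connected. The
  second allows us to apply Observation~\ref{obs:union} to $\SK$.

  (ii) The graph $\gr{H/\SK}$ is the union of two edge-disjoint
  forests. One is a subdivision of $(\pi/\SK)^*$. The other is
  $\gr{\overline{\pi/\SK}}$ together with one pendant edge for each
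  used 3-hyperedge. The graph has $n+m_3+\mb_3$ vertices, so the
  number of edges needed to complete both forests to spanning trees is
  \begin{equation*}
    2(n+m_3+\mb_3-1)-(m_2+\mb_2+3m_3+3\mb_3)=\Delta+\mb_3.\qedhere
  \end{equation*}
\end{proof}

The next lemma refines the count in \cite[Section~8]{KV}. We need it
as an identity, because the cases of equality will matter.

\begin{lemma}\label{l:count}
  Let $g$ assign an integer $g(Y)\geq4$ to each class $Y\in\SK$, with
  $g(Y)\geq5$ if $Y$ lies in a 3-hyperedge of $H/\SK$. Put
  \begin{equation*}
    u=\sum_{Y\in\SK}\bigl(g(Y)-d_H(Y)\bigr),\qquad
    \BB=\{Y\in\SK:\ g(Y)\geq5\}.
  \end{equation*}
  \begin{enumerate}[\quad(i)]
  \item If $\BB=\emptyset$, then $\mb_3=0$ and $2\Delta=u-4$.
  \item If $\BB\neq\emptyset$, then the numbers
    $\eps=\sum_{Y\in\BB}(g(Y)-5)$ and $r=\size\BB-1-m_3$ are
    nonnegative, and
    \begin{equation*}
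      2\Delta+\eps+\mb_3+r=u-5.
    \end{equation*}
    Moreover, if $r=0$ and $\size\BB\geq2$, then every class in $\BB$
    lies in a 3-hyperedge of $H/\SK$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The degree sum of $H/\SK$ is
  \begin{equation*}
    2(m_2+\mb_2)+3(m_3+\mb_3)=4n-4-2\Delta+m_3-\mb_3.
  \end{equation*}
  Consequently,
  \begin{equation}\label{eq:sum}
    \sum_{Y\in\SK}(g(Y)-4)=u-4-2\Delta+m_3-\mb_3.
  \end{equation}
  If $\BB$ is empty, then the left hand side, $m_3$ and $\mb_3$ are
  all zero, and (i) follows. Otherwise, the left hand side
  of~\eqref{eq:sum} equals $\size\BB+\eps$, which gives the identity
  in (ii). The pairs selected in the used 3-hyperedges of $H/\SK$ form
  a forest on $\BB$ with $m_3$ edges. Thus $r\geq0$, and if $r=0$,
  then this forest is a spanning tree of $\BB$.
\end{proof}


\section{Sets with $f(Y)=6$}
\label{sec:cut}

In the proof of Theorem~\ref{t:hyper}, the count will leave room for
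one large class $Y$, with $f(Y)=6$. A tour of $H/Y$ may then use the
very flaps on which the quasitree inside $Y$ depends. The following
proposition deals with this situation. Either we find a new quasitree
inside $Y$, or we push the tour into $Y$ and face the same problem for
a smaller set.

\begin{proposition}\label{p:cut}
  Let $(H,\omega)$ be 6-admissible, and let $Y$ be an essential set
  with $f(Y)=6$ that has at least one and at most five flaps. If $H/Y$
  has a tour, then so does $H$.
\end{proposition}
\begin{proof}
  \setcounter{claim}{0}
  We use induction on $\size Y$. Let $\gamma$ be a tour in $H/Y$. We
  construct a spanning tree $T$ of $\gamma^*$ by taking, for each
  component of $\gamma^*-Y$, a spanning tree of the component and one
  edge joining it to the vertex $Y$. This edge is chosen so that it
  does not come from a flap, if possible.

  Let $\EE_1$ be the set of flaps of $Y$ that give an edge of $T$, and
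  let $\EE_0$ be the set of the other flaps. Since $\gamma^*$ is
  connected and eulerian, each component of $\gamma^*-Y$ is joined to
  $Y$ by at least two edges. A component that contributes a flap to
  $\EE_1$ therefore contributes one to $\EE_0$ as well. By the
  assumption on the number of flaps,
  \begin{equation}\label{eq:half}
    \size{\EE_1}\leq\size{\EE_0},\qquad
    \size{\EE_1}\leq2,\qquad \EE_0\neq\emptyset.
  \end{equation}

  Let $K$ be the hypergraph on $Y$ defined in Lemma~\ref{l:lift}. Use
  Theorem~\ref{t:skeletal} to find an acyclic quasigraph in $K$ with a
  skeletal partition $\SK$ of $Y$. The symbols $\Delta$, $m_3$ and
  $\mb_3$ will refer to this partition, while $f$ continues to refer
  to $H$. If $\Delta=0$, then we are done by Lemmas~\ref{l:def}(i)
  and~\ref{l:lift}. Assume that $\Delta\geq1$.

  \begin{claim}\label{cl:structure}
    Exactly one class $Z$ of $\SK$ has more than one vertex. It is an
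    essential proper subset of $Y$ with $f(Z)=6$, it holds every flap
    in $\EE_0$, and it has at most five flaps. Furthermore,
    $F(\gr{K/Z})\leq1$.
  \end{claim}
  \begin{claimproof}
    Since $V-Y$ holds a hyperedge, Observation~\ref{obs:bounds}
    applies to every class of $\SK$. We may therefore use
    Lemma~\ref{l:count} for $K$ with $g=f$. The family $\BB$ contains
    each class that meets a flap of $Y$, so it is nonempty. A class
    with more than one vertex holds a hyperedge, since the quasigraph
    induces a tree on it. Such a class is essential in $H$, and by
    (A3) it contributes at least 1 to $\eps$.

    For $i\in\{0,1\}$, let $c_i$ be the number of flaps in $\EE_i$
    whose two vertices in $Y$ lie in different classes of $\SK$. We
    compute the contribution of each hyperedge of $H$ to
    $\sum_{P\in\SK}(d_H(P)-d_K(P))$. It is 0 for hyperedges contained
    in $Y$ or in $V-Y$. A hyperedge that leaves $Y$ contributes 1,
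    except that the flaps counted by $c_1$ contribute 2 and those
    counted by $c_0$ contribute 0. Hence $u=f(Y)+c_1-c_0$, and
    Lemma~\ref{l:count}(ii) yields
    \begin{equation}\label{eq:inner}
      2\Delta+\eps+\mb_3+r+c_0=1+c_1.
    \end{equation}

    If all classes were singletons, then
    $c_0=\size{\EE_0}\geq\size{\EE_1}=c_1$ by~\eqref{eq:half}, and
    \eqref{eq:inner} would contradict $\Delta\geq1$. So some class $Z$
    has more than one vertex, and $\eps\geq1$. Since $c_1\leq2$,
    equation~\eqref{eq:inner} forces
    \begin{equation*}
      c_1=2,\qquad \Delta=\eps=1,\qquad \mb_3=r=c_0=0.
    \end{equation*}
    From $\eps=1$, we see that $f(Z)=6$ and that all other classes are
    singletons. From $c_0=0$, it follows that $Z$ holds every flap in
    $\EE_0$. The bound on $F(\gr{K/Z})$ is given by
    Lemma~\ref{l:def}(ii).

    A flap counted by $c_1$ meets two classes of $\SK$, both of which
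    belong to $\BB$. Thus $Z\neq Y$ and $\size\BB\geq2$. As $r=0$, the
    class $Z$ lies in a 3-hyperedge of $K/Z$. The corresponding
    hyperedge of $H$ has exactly one vertex in $Z$, so the number of
    flaps of $Z$ is at most $d_H(Z)-1\leq5$.
  \end{claimproof}

  \begin{claim}\label{cl:collapsible}
    The graph $\gr{K/Z}$ is collapsible.
  \end{claim}
  \begin{claimproof}
    By Claim~\ref{cl:structure} and Theorem~\ref{t:catlin}(i), it
    suffices to prove that $K/Z$ is 2-edge-connected. Suppose that $Y$
    is partitioned into nonempty sets $Y_1\supseteq Z$ and $Y_2$ such
    that at most one hyperedge of $K$ meets both. Let $j$ be the
    number of flaps of $Y$ meeting both sets. These flaps belong to
    $\EE_1$, so $j\leq2$. We have
    \begin{equation*}
      f(Y_1)+f(Y_2)\leq f(Y)+2+j=8+j.
    \end{equation*}
    On the other hand, $Y_1$ is essential, so $f(Y_1)\geq6$. By
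    Observation~\ref{obs:bounds}, $f(Y_2)\geq4$, and $f(Y_2)\geq5$ if
    $j>0$. This is a contradiction for each value of $j$.
  \end{claimproof}

  We now turn $\gamma$ into a tour of $H/Z$. For each edge of
  $\gamma^*$ incident with $Y$, choose a vertex of the corresponding
  hyperedge in $Y$, and replace the end $Y$ by the class of $\SK$
  containing that vertex. This gives a quasigraph $\gamma_1$ in $H/Z$.
  The set $O$ of vertices of odd degree in $\gamma_1^*$ has even size
  and is contained in the vertex set of $K/Z$.

  By Claim~\ref{cl:collapsible}, $\gr{K/Z}$ has a connected spanning
  subgraph whose set of vertices of odd degree is $O$. It determines a
  quasigraph $\gamma_2$ in $K/Z$. Since $Z$ holds all the flaps in
  $\EE_0$, every hyperedge used by $\gamma_2$ is a hyperedge of $H$
  contained in $Y$, and hence is not used by $\gamma_1$. Together,
  $\gamma_1$ and $\gamma_2$ form a tour of $H/Z$.

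  The members of $\EE_0$ are flaps of $Z$, so $Z$ has at least one
  flap. By Claim~\ref{cl:structure}, the induction hypothesis applies
  to $Z$, and $H$ has a tour.
\end{proof}


\section{Proof of Theorem~\ref{t:hyper}}
\label{sec:proof-hyper}

We are ready to prove the result on weighted hypergraphs stated in
Section~\ref{sec:quasi}.

\begin{restated}
  Let $k\in\{5,6\}$ and let $(H,\omega)$ be $k$-admissible. Then
  either $H$ has a tour, or $H-z$ has a tour for some vertex $z$ with
  $f(z)=4$.
\end{restated}
\begin{proof}
  By Theorem~\ref{t:skeletal}, there is an acyclic quasigraph $\pi$ in
  $H$ with a $\pi$-skeletal partition $\SK$. We use the notation of
  Section~\ref{sec:count}. If $\Delta=0$, then a tour exists by
  Lemma~\ref{l:def}(i) and Lemma~\ref{l:switch} with $\NN=\{V\}$.
  Assume that $\Delta\geq1$.

  We first check that each class $Y$ with $\size Y\geq2$ is essential.
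  It certainly holds a hyperedge. If $V-Y$ holds none, then all other
  classes are singletons, and every hyperedge of $H/\SK$ has size 2
  and contains $Y$. Each of the $n-1$ singletons has degree at least 2
  by (A1). Thus $H/\SK$ has at least $2(n-1)$ hyperedges, contrary to
  $\Delta\geq1$.

  By (A2) and (A3), we may apply Lemma~\ref{l:count} with $g=f$. Here
  $u=\omega(V)\leq2k-4$. If $\BB$ is empty, then all classes are
  singletons, $\mb_3=0$ and $\Delta\leq2$. If $\BB$ is nonempty, then
  \begin{equation}\label{eq:outer}
    2\Delta+\eps+\mb_3+r\leq2k-9,
  \end{equation}
  so $k=6$, $\Delta=1$ and $\eps+\mb_3+r\leq1$. In both situations,
  $\Delta+\mb_3\leq2$.

  \medskip\noindent
  \textbf{Case 1:} \emph{All classes of $\SK$ are singletons.}
  \smallskip

  The graph $Q=\gr H$ is 2-edge-connected, and $F(Q)\leq2$ by
  Lemma~\ref{l:def}(ii). If $Q$ has a connected spanning eulerian
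  subgraph, then $H$ has a tour. Otherwise, by
  Theorem~\ref{t:catlin}(ii), $Q$ can be contracted to $K_{2,t}$ along
  collapsible subgraphs, where $t$ is odd and $t\geq3$.

  Let $A_1,\dots,A_t$ be the subsets of $V(Q)$ contracted to the
  vertices of degree 2. Since $\omega(V)\leq8$, we can choose $i$ such
  that the set $Y=A_i\cap V$ satisfies $\omega(Y)\leq2$. Only two
  edges of $Q$ leave $A_i$, so $Y$ is nonempty and $d_H(Y)\leq2$. The
  graph $Q-A_i$ contains a cycle, and therefore $V-Y$ holds a
  hyperedge. By Observation~\ref{obs:bounds}, $Y=\{z\}$, where
  $f(z)=4$ and $z$ lies in no 3-hyperedge. As $A_i$ induces a
  connected subgraph, $A_i=\{z\}$.

  Now $Q-z$ contracts along collapsible subgraphs to the eulerian
  graph $K_{2,t-1}$. It follows that $Q-z$ has a connected spanning
  eulerian subgraph, and $H-z$ has a tour.

  \medskip\noindent
  \textbf{Case 2:} \emph{Some class $Y\in\SK$ has more than one
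    vertex.}
  \smallskip

  Since $Y$ is essential, it belongs to $\BB$. Thus~\eqref{eq:outer}
  applies, $k=6$ and $f(Y)\geq6$. We conclude that $\Delta=\eps=1$ and
  $\mb_3=r=0$. In particular, $f(Y)=6$ and all other classes are
  singletons. By Lemma~\ref{l:def}(ii) and Theorem~\ref{t:catlin}(i),
  the graph $\gr{H/Y}$ is collapsible, so $H/Y$ has a tour.

  If $Y$ has no flaps, then $\pi$ restricts to a quasitree in the
  hypergraph formed by the hyperedges contained in $Y$, and this
  quasitree is anticonnected on $Y$. Lemma~\ref{l:lift} gives a tour
  of $H$.

  If $Y$ has a flap, then the vertex of this flap outside $Y$ forms a
  class in $\BB$ by (A2). Hence $\size\BB\geq2$. Since $r=0$, some
  hyperedge has exactly one vertex in $Y$ by Lemma~\ref{l:count}(ii).
  Therefore $Y$ has at most $d_H(Y)-1\leq5$ flaps, and $H$ has a tour
  by Proposition~\ref{p:cut}.
\end{proof}


\section{Deleting vertices from claw-free graphs}
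\label{sec:claw-free}

We need two classical results. The first is due to Harary and
Nash-Williams~\cite{HNW}.

\begin{theorem}\label{t:hnw}
  Let $R$ be a graph with at least three edges. The line graph $L(R)$
  is hamiltonian if and only if $R$ has a connected eulerian subgraph
  $C$ (possibly a single vertex) such that $R-V(C)$ has no edges.
\end{theorem}

The \emph{local completion} $G^*_v$ of a graph $G$ at a vertex $v$ is
obtained by adding all the missing edges between neighbours of $v$.
The second result is due to Ryj\'a\v{c}ek~\cite{Ryj}.

\begin{theorem}\label{t:closure}
  Let $G$ be a claw-free graph.
  \begin{enumerate}[\quad(i)]
  \item If the neighbourhood of $v$ induces a connected graph, then
    $G^*_v$ is hamiltonian if and only if $G$ is.
  \item If the neighbourhood of every vertex induces a complete or a
    disconnected graph, then $G$ is the line graph of a simple
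    triangle-free graph.
  \end{enumerate}
\end{theorem}

It is well known that if $G$ is claw-free, then so is $G^*_v$ for
every vertex $v$. Indeed, a claw in $G^*_v$ would contain a new edge,
joining its centre to a leaf. The other two leaves are then distinct
from $v$ and nonadjacent to it, so replacing the first leaf by $v$
gives a claw in $G$.

We will perform local completions in the whole graph, but test
hamiltonicity after the deletion of a fixed set. A similar device was
used by Ryj\'a\v{c}ek and Vr\'ana~\cite{RV} in their closure for
1-Hamilton-connectedness.

\begin{proposition}\label{p:claw-free}
  Let $k\in\{5,6\}$, let $G$ be a $k$-connected claw-free graph of
  minimum degree at least 6, and let $X$ be a set of at most $k-2$
  vertices of $G$. Then $G-X$ is hamiltonian.
\end{proposition}
\begin{proof}
  \setcounter{claim}{0}
  Suppose not. Keeping $V(G)$ and $X$ fixed, choose a counterexample
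  $G$ with as many edges as possible. The graph $G_0=G-X$ is
  2-connected and nonhamiltonian, so it has at least four vertices.

  \begin{claim}\label{cl:root}
    We have $G_0=L(R)$ for a connected, simple, triangle-free graph
    $R$ in which no two vertices of degree 2 are adjacent.
  \end{claim}
  \begin{claimproof}
    Let $v$ be a vertex of $G_0$ whose neighbourhood in $G_0$ either
    induces a connected graph or has size 2. Then $(G_0)^*_v$ is
    nonhamiltonian. In the first case, this follows from
    Theorem~\ref{t:closure}(i). In the second, a Hamilton cycle would
    use both edges at $v$, so it could not use the edge between the
    two neighbours of $v$.

    Since $G^*_v$ is claw-free and $G^*_v-X=(G_0)^*_v$, the choice of
    $G$ implies that $G^*_v=G$. Hence the neighbourhood of $v$ in
    $G_0$ is a clique. By Theorem~\ref{t:closure}(ii), $G_0=L(R)$ with
    $R$ simple and triangle-free, and we may take $R$ connected. An
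    edge of $R$ with both ends of degree 2 would be a vertex of $G_0$
    with exactly two neighbours, and these would be nonadjacent. We
    have just excluded this.
  \end{claimproof}

  We identify $V(G_0)$ with $E(R)$. The graph $R$ is not a star, since
  $G_0$ is not complete. Every bridge of $R$ has an end of degree 1,
  since $G_0$ is 2-connected. For $x\in X$, let $M_x$ be the set of
  edges of $R$ that are neighbours of $x$ in $G$.

  \begin{claim}\label{cl:cover}
    For each $x\in X$, there is a set $U_x$ of at most two vertices of
    $R$, none of degree 1, that meets every edge in $M_x$.
  \end{claim}
  \begin{claimproof}
    No three edges in $M_x$ are pairwise disjoint, as $G$ is
    claw-free. Suppose that $M_x$ contains an odd cycle $C$. Since $R$
    is triangle-free, $C$ has length 5 and no chord. An edge of $M_x$
    with an end outside $C$ would be disjoint from two disjoint edges
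    of $C$. Hence $M_x=E(C)$.

    By Claim~\ref{cl:root}, some edge $ab$ of $C$ has both ends of
    degree at least 3 in $R$. Choose edges $e_a$ at $a$ and $e_b$ at
    $b$ that are not in $C$. They are disjoint, because $R$ is simple
    and triangle-free. Then $x$, $e_a$ and $e_b$ are the leaves of a
    claw in $G$ with centre $ab$, a contradiction.

    So $M_x$ forms a bipartite graph, and by K\H{o}nig's theorem it is
    covered by at most two vertices. A vertex of degree 1 in the cover
    can be replaced by its neighbour.
  \end{claimproof}

  For $a\in V(R)$, let $\omega_0(a)$ be the number of $x\in X$ with
  $a\in U_x$. The total weight is at most $2k-4$. For $A\sub V(R)$,
  put $p(A)=d_R(A)+\omega_0(A)$. A neighbour in $G$ of an edge spanned
  by $A$ is either another such edge, or an edge leaving $A$, or a
  vertex $x\in X$ with $U_x\cap A\neq\emptyset$. The connectivity and
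  the minimum degree of $G$ therefore imply that
  \begin{alignat}{2}
    p(A)&\geq k &\quad&\text{if both $A$ and $V(R)-A$ span an edge,}
    \label{eq:cut}\\
    p(a)+p(b)&\geq8 &&\text{for every edge $ab$ of $R$.}
    \label{eq:edge}
  \end{alignat}

  Let $W=\{w\in V(R):\ p(w)\leq3\}$ and $V=V(R)-W$. The set $W$
  contains all vertices of degree 1. By~\eqref{eq:edge}, it is
  independent, and every neighbour $v$ of a vertex in $W$ has
  $p(v)\geq5$. A vertex of $W$ with positive weight has degree 2.

  Let $H$ be the 3-hypergraph on $V$ whose hyperedges are the edges of
  $R$ spanned by $V$ and the neighbourhoods of the vertices of degree
  2 or 3 in $W$. We obtain $\omega$ from $\omega_0$ by moving the
  weight of each vertex of $W$ to one of its neighbours.

  \begin{claim}\label{cl:admissible}
    The pair $(H,\omega)$ is $k$-admissible. Moreover, $f(v)\geq5$ for
    every $v\in V$ that has a neighbour in $W$.
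  \end{claim}
  \begin{claimproof}
    For $Y\sub V$, let $Y^+$ consist of $Y$ and of the vertices of $W$
    that have more than half of their neighbours in $Y$. Each
    hyperedge meeting both $Y$ and $V-Y$ accounts for exactly one edge
    of $R$ leaving $Y^+$, and no other edges leave $Y^+$. Thus
    \begin{equation*}
      d_H(Y)=d_R(Y^+),\qquad \omega(Y)\geq\omega_0(Y^+),\qquad
      f(Y)\geq p(Y^+).
    \end{equation*}

    If $Y$ is a nonempty proper subset of $V$, then both $Y^+$ and its
    complement contain a vertex of degree at least 2 in $R$. Since
    each bridge of $R$ has an end of degree 1, we get $d_H(Y)\geq2$.
    This proves (A1).

    If $Y$ holds a hyperedge, then $Y^+$ spans an edge. The sets $Y^+$
    and $(V-Y)^+$ are disjoint, so (A3) follows from~\eqref{eq:cut}.

    Finally, let $v\in V$. If $v$ has no neighbour of degree 1, then
    $\{v\}^+=\{v\}$. In this case $f(v)\geq p(v)\geq4$, and
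    $f(v)\geq5$ if $v$ has a neighbour in $W$. If $v$ has a neighbour
    of degree 1, then $\{v\}^+$ spans an edge. So does its complement,
    as $R$ is not a star, and~\eqref{eq:cut} gives $f(v)\geq k\geq5$.
    This proves (A2) and the last assertion.
  \end{claimproof}

  By Theorem~\ref{t:hyper}, there is a tour in $H$, or in $H-z$ for a
  vertex $z$ with $f(z)=4$. Replace each pair selected in the
  neighbourhood of a vertex $w\in W$ by the path of length 2 through
  $w$. The result is a connected eulerian subgraph $C$ of $R$. The
  vertices that it misses all lie in $W$ or, in the second case, in
  $W\cup\{z\}$. By Claim~\ref{cl:admissible}, $z$ has no neighbour in
  $W$. Hence $R-V(C)$ has no edges, and $G_0$ is hamiltonian by
  Theorem~\ref{t:hnw}. This contradiction completes the proof.
\end{proof}

Theorem~\ref{t:main} now follows quickly.

\begin{restated}
  Let $s\geq3$, and let $G$ be an $(s+2)$-connected claw-free graph of
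  minimum degree at least 6. Then $G$ is $s$-hamiltonian.
\end{restated}
\begin{proof}
  Let $X$ be a set of at most $s$ vertices. If $s=3$, apply
  Proposition~\ref{p:claw-free} with $k=5$. If $s\geq4$, choose
  $X'\sub X$ of size $\max\{0,\size X-4\}$. The graph $G-X'$ is
  claw-free and 6-connected, and $\size{X-X'}\leq4$. By
  Proposition~\ref{p:claw-free} with $k=6$, the graph $G-X$ is
  hamiltonian.
\end{proof}


\section{Conclusion}
\label{sec:conclusion}

We have shown that in a claw-free graph of connectivity $\kappa\geq6$,
one can delete any $\kappa-2$ vertices and still find a Hamilton
cycle, which is best possible. What is left of
Conjecture~\ref{conj:main} concerns 4-connected graphs and 5-connected
graphs of minimum degree 5. For these, the existence of a Hamilton
cycle is open even when no vertex is deleted. In our argument, the
obstacle is condition (A2). Once a vertex of degree 4 is allowed to
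lie in a 3-hyperedge, Lemma~\ref{l:count} gives no bound on the
deficiency.

There is a companion conjecture that for $s\geq1$, an
$(s+3)$-connected claw-free graph remains Hamilton-connected after the
deletion of any $s$ or fewer vertices (see~\cite{LZZZ}). The switch of
Lemma~\ref{l:switch} can produce open trails as well as closed ones.
However, the two terminal edges of such a trail cost four additional
units of weight, which is more than Theorem~\ref{t:hyper} allows for
when $s=3$. It would be interesting to know whether a version of the
Skeletal Lemma with prescribed unused hyperedges can avoid this loss.


\end{document}
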